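# Relative Serre duality for infinite Coxeter groups and singular Soergel bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite Coxeter group, the two adjoints of parabolic induction of Hecke categories differ by the relative full twist. We extend this theorem to every Coxeter group of finite rank and every standard parabolic subgroup. The full twist is replaced by an explicit tower of bounded complexes, and a single bounded complex suffices exactly when the parabolic subgroup has finite index. For Kac–Moody groups we give a closed geometric formula for the twist. We prove that the absolute twist commutes naturally with the whole Hecke category, which for finite groups was conjectured by Sandvik. Finally, we extend the duality to singular Soergel bimodules.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\mathfrak h$ be a realization over a noetherian domain $k$ of finite global dimension, subject to the standing assumptions of [S, §2]. Put $R=\operatorname{Sym}(\mathfrak h^*)$. Let $\mathcal A$ be the additive monoidal category of Abe's Bott–Samelson bimodules [A], and let $D=K^b(\mathcal A)$ be the Hecke category. If $k$ is a field of characteristic $0$ and $\mathfrak h$ is reflection faithful, then $D$ is the bounded homotopy category of Soergel bimodules.

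We write the monoidal product as juxtaposition. Let $\Delta_w$ be the Rouquier complex of the positive lift of $w$, and let $\nabla_w=(\Delta_{w^{-1}})^{-1}$. An *ideal* is a subset $Z\subset W$ that is downward closed in the Bruhat order. We write $D_Z$ for the subcategory generated by the $\Delta_w$ with $w\in Z$. For $I\subset S$, parabolic induction is the inclusion $\iota$ of $D_I:=D_{W_I}$ into $D$. Its left and right adjoints are $\iota^L$ and $\iota^R$.

### 1.1 Previous results

For finite $W$, put $\mathrm{FT}_W=\Delta_{w_0}^2$. Gorsky, Hogancamp, Mellit and Nakagane [GHMN, Conjecture 1.8] conjectured that
$$\iota^R\cong\iota^L(\mathrm{FT}_{W_I}^{-1}\,\mathrm{FT}_W\,-). \tag{1}$$
They proved this for $S_r\times S_1^{n-r}\subset S_n$. Ho and Li [HL] proved it for all Weyl groups in characteristic $0$, and C. Li [L] proved it for dihedral groups. The most general result is due to Sandvik [S], who proved (1) for all finite Coxeter groups in the setting above. Eteve [E, Theorem 2.8.3] gives a free-monodromic version for Weyl groups over general base rings.

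Elias and Hogancamp [EH] proved that $\mathrm{FT}_W$ is central in the diagrammatic Hecke category when $W$ has no parabolic subgroup of type $H_3$. Sandvik [S, Conjecture 1.2] conjectured that $\mathrm{FT}_W$ commutes naturally with all of $D$ for every finite $W$.

All of these results assume that $W$ is finite and concern regular Soergel bimodules.

### 1.2 New results

An infinite Coxeter group has no longest element, so we first construct its twist. Fix any $I\subset S$; the group $W_I$ may also be infinite. List the minimal representatives of $W_I\backslash W$ in order of nondecreasing length as $d_0=e,d_1,d_2,\dots$, and put
$$Z_n=W_Id_0\cup\dots\cup W_Id_n .$$
Let $\lambda(X)$ be the fibre of the unit $X\to\iota^LX$. Define bounded complexes
$$F_0=\mathbf 1,\qquad F_n=\lambda\big(F_{n-1}\Delta_{d_n}^{-1}\big)\,\Delta_{d_n}. \tag{2}$$
The maps $\lambda(X)\to X$ give maps $F_n\to F_{n-1}$. If the list ends at $d_N$, put $F_n=F_N$ and $Z_n=W$ for $n>N$. The *relative full twist* is the pro-object
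$$F=F_{W,I}=(\cdots\to F_2\to F_1\to F_0).$$

Recall that a pro-object is determined by the functor $\operatorname{Hom}(F,-)=\varinjlim_n\operatorname{Hom}(F_n,-)$ on $D$. Products and functors extend termwise to $\operatorname{Pro}(D)$.

**Theorem A.** *Let $W$ and $I$ be arbitrary.*

**(a)** *For $X\in D_{Z_n^{-1}}$ there is a natural isomorphism $\iota^RX\cong\iota^L(F_nX)$, compatible with increasing $n$. On all of $D$ there are natural isomorphisms*
$$\iota^L(F\,-)\;\cong\;\iota^R\;\cong\;\iota^L(-\,F).$$

**(b)** *For each representative $d_n\ne e$ there is a distinguished triangle*
$$\iota^R(\Delta_{d_n^{-1}})\,\Delta_{d_n}\to F_n\to F_{n-1}\to .$$

**(c)** *The pro-object $F$ is independent of the enumeration and commutes naturally with $D_I$. For $J\subset I$ we have $F_{W,J}\cong F_{W_I,J}\,F_{W,I}$.*

**(d)** *If $[W:W_I]<\infty$, then $F\cong\Delta_d\Delta_{d^{-1}}$, where $d$ is the longest of the $d_n$. If $W$ is finite, then $F\cong\mathrm{FT}_{W_I}^{-1}\mathrm{FT}_W$.*

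**(e)** *The functor $X\mapsto FX$ from $D$ to $\operatorname{Pro}(D)$ is fully faithful. If $[W:W_I]=\infty$, then no functor $\Phi:D\to D$ having a right adjoint satisfies $\iota^R\cong\iota^L\Phi$. In particular, neither a bounded complex nor an autoequivalence can replace $F$.*

Parts (a) and (d) contain (1). Part (e) shows that leaving $D$ is unavoidable in the case of infinite index.

For $X,Y\in D$, let $\underline{\operatorname{Hom}}(Y,X)$ be the Hom complex, a complex of graded $R$-bimodules. Write $(-)^{*l}$ and $(-)^{*r}$ for the $R$-linear duals with respect to the left and right actions. A subscript $0$ denotes internal degree zero.

**Theorem B.** *Let $W$ be arbitrary and put $F_W=F_{W,\varnothing}$. Naturally in $X,Y\in D$,*
$$\operatorname{Hom}(F_WX,Y)\cong H^0\big(\underline{\operatorname{Hom}}(Y,X)^{*l}\big)_0
\qquad\text{and}\qquad F_WX\cong XF_W .$$
*In particular, Conjecture 1.2 of* [S] *holds, including in types $H_3$ and $H_4$.*

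For Kac–Moody groups the twist has a closed formula. The notation is made precise in §5.

**Theorem C.** *Let $G$ be a complex Kac–Moody group and $P$ the standard parabolic subgroup of type $I$. Parts* (a)–(d) *of Theorem A hold in $D^b_B(G/B,k)$ for every field $k$.*

*Let $Z\subset Z_n$ be a finite nonempty ideal and $\mathcal X_Z$ the corresponding union of Schubert cells. Let $\Omega$ be the cell through the base point opposite to $P$. Then*
$$F_n|_{\mathcal X_Z}\cong a_!\,\underline k\,[2\dim\bar U_P],\qquad a:\bar U_P\times(\Omega\cap\mathcal X_Z)\to\mathcal X_Z .$$
*Here $a$ is the action map, and $\bar U_P$ is a sufficiently large finite-dimensional quotient of the unipotent radical of $P$.*

The last theorem strengthens (1) even for symmetric groups. Suppose that $k$ is a field of characteristic $0$ and that $\mathfrak h$ is reflection faithful. Let $J,K\subset I$ generate finite groups, and put $R^J=R^{W_J}$. Let $D_I^{J,K}\subset D^{J,K}$ be the bounded homotopy categories of singular Soergel $(R^J,R^K)$-bimodules for $W_I$ and $W$. Let $r_J$ denote $R$ as an $(R^J,R)$-bimodule.

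**Theorem D.** *These inclusions have both adjoints. There are pro-objects $F^J$ of $D^{J,J}$ such that, naturally in $X\in D^{J,K}$ and $Y\in D_I^{J,K}$,*
$$\iota^L(F^JX)\cong\iota^RX\cong\iota^L(XF^K),\qquad F^JY\cong YF^K .$$
*If $[W:W_I]<\infty$, then $F^J$ is an invertible bounded complex. It is the unique object of $D^{J,J}$, up to isomorphism, with $F^Jr_J\cong r_J\Delta_d\Delta_{d^{-1}}$.*

Corollary 6.1 deduces a colored version of the theorem of [GHMN] relating the top and bottom Hochschild degrees.

### 1.3 Sources of ideas

The zigzag (5) below is the one Ho and Li use for $I=\varnothing$. The computation with $\Delta_{w_0}$ in §3.4 goes back to [BBM] and is also used in [HL]. The recursion (2) is a sequence of mutations in the sense of Bondal and Kapranov [BK]. Theorem C has a precursor in work of Beraldo [Be], who describes the Serre functor of the affine spherical category using $G[t^{-1}]$. We do not use any previously known case of (1).

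## 2. Preliminaries

Write $\operatorname{Hom}^\bullet(X,Y)=\bigoplus_{m,n}\operatorname{Hom}(X,Y(m)[n])$, where $(1)$ is the grading shift. Angle brackets denote the strictly full triangulated subcategory generated by the given objects and their grading shifts. For $A\subset W$ put
$$\Delta(A)=\langle\Delta_w:w\in A\rangle,\qquad\nabla(A)=\langle\nabla_w:w\in A\rangle .$$

We use the following known facts, which hold for arbitrary $W$. See [ARV, §6], especially Lemma 6.9 and Proposition 6.11, and [S, §2].

* **(H1)** $\Delta_e=\mathbf 1$, and $\Delta_x\Delta_y\cong\Delta_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$. Each $\Delta_w$ is invertible, with inverse $\nabla_{w^{-1}}$.
* **(H2)** $\operatorname{Hom}^\bullet(\Delta_x,\nabla_y)=0$ for $x\neq y$.
* **(H3)** For $s\in S$ there is a map $\Delta_s\to\nabla_s$ with cone in $\langle\mathbf 1\rangle$.
* **(H4)** $D=\Delta(W)$.

Explicitly, $\Delta_s=[B_s\to\mathbf 1(1)]$ and $\nabla_s=[\mathbf 1(-1)\to B_s]$, with $B_s$ in degree $0$. The map in (H3) is the composite through $B_s$.

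Parts (a)–(d) of Theorem A use only (H1)–(H4). Elsewhere we use two further facts; see [A] and [S, §2].

* **(H5)** The categories $\mathcal A$ and $D$ are rigid and pivotal. We write $X^\vee$ for the dual of $X$.
* **(H6)** Graded Hom spaces in $\mathcal A$ are graded free of finite rank, both as left and as right $R$-modules.

**Lemma 2.1.**

1. *If $A$ is stable under left (resp. right) multiplication by $W_I$, then $\Delta(A)$ and $\nabla(A)$ are stable under left (resp. right) multiplication by $D_I$.*
2. *If $Z$ is an ideal, then $D_Z=\Delta(Z)=\nabla(Z)$.*
3. *There is a map $\Delta_w\to\nabla_w$ with cone in $\Delta(\{x:\ell(x)<\ell(w)\})$.*

*Proof.* By (H3), the category $C_s:=\langle\mathbf 1,\Delta_s\rangle$ equals $\langle\mathbf 1,\nabla_s\rangle$. Hence $\Delta_sC_s=C_s$, so $C_s$ is closed under products. If $sw>w$, then $\Delta(\{w,sw\})=C_s\Delta_w$ and $\nabla(\{w,sw\})=C_s\nabla_w$. Therefore, for every $A$,
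$$C_s\,\Delta(A)\subset\Delta(A\cup sA),\qquad C_s\,\nabla(A)\subset\nabla(A\cup sA). \tag{3}$$
The same holds on the right. This proves part 1.

Applying (3) along a reduced expression gives $\nabla_w\in\Delta(\{x\le w\})$ and $\Delta_w\in\nabla(\{x\le w\})$. This proves part 2.

For part 3, apply the maps (H3) one factor at a time along a reduced expression. The cone at each step is a product of an object of $\langle\mathbf 1\rangle$ and $\ell(w)-1$ objects of categories $C_s$. Now use (3). ∎

**Lemma 2.2.** *The adjoints $\iota^L,\iota^R$ exist and commute with left and right multiplication by $D_I$. Their kernels are $\Delta(W\setminus W_I)$ and $\nabla(W\setminus W_I)$, respectively. If $Z$ is an ideal and $X\in D_Z$, then*
$$\lambda(X)\in\Delta(Z\setminus W_I),\qquad\operatorname{Cone}(\iota^RX\to X)\in\nabla(Z\setminus W_I).$$

*Proof.* By (H2) and Lemma 2.1(2),
$$\operatorname{Hom}^\bullet(\Delta(W\setminus W_I),D_I)=0=\operatorname{Hom}^\bullet(D_I,\nabla(W\setminus W_I)).$$
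The subcategories $\Delta(Z\setminus W_I)$ and $D_{Z\cap W_I}$ generate $D_Z$, so they form a semiorthogonal decomposition of it. The same holds for $D_{Z\cap W_I}$ and $\nabla(Z\setminus W_I)$. This gives the adjoints, their kernels, and the last assertion.

By Lemma 2.1(1), multiplication by $D_I$ preserves $D_I$ and both kernels. It therefore preserves the decomposition triangles. ∎

## 3. Proof of Theorem A

Passing to minimal coset representatives preserves the Bruhat order [BB, Proposition 2.5.1]. Hence each $Z_n$ is an ideal, and so is $Z_n^{-1}$. Since $S$ is finite, the $Z_n$ exhaust $W$. Thus every object of $D$ lies in both $D_{Z_n}$ and $D_{Z_n^{-1}}$ for large $n$.

By (2) there are distinguished triangles
$$E_n\Delta_{d_n}\to F_n\to F_{n-1}\to,\qquad E_n:=\iota^L(F_{n-1}\Delta_{d_n}^{-1})[-1]\in D_I. \tag{4}$$
By (H1), $E_n\Delta_{d_n}\in\Delta(W_Id_n)$. Let $\epsilon_n:F_n\to\mathbf 1$ be the composite of the transition maps, and let $\epsilon:F\to\mathbf 1$ be the resulting map of pro-objects.

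### 3.1 The universal property, and part (c)

**Lemma 3.1.** *The cone of $\epsilon_n$ lies in $\Delta(Z_n\setminus W_I)$, and $\operatorname{Hom}^\bullet(F_n,\Delta(Z_n\setminus W_I))=0$.*

*Proof.* The first assertion follows from (4). We prove the second by induction on $n$; the case $n=0$ is empty. For $u\in W_I$,
$$\operatorname{Hom}^\bullet(F_n,\Delta_{ud_n})=\operatorname{Hom}^\bullet\big(\lambda(F_{n-1}\Delta_{d_n}^{-1}),\Delta_u\big)=0 .$$
Now let $w\in Z_{n-1}\setminus W_I$. Then $\operatorname{Hom}^\bullet(F_{n-1},\Delta_w)=0$ by induction. Since $\Delta_w\in\nabla(Z_{n-1})$, (H2) gives $\operatorname{Hom}^\bullet(E_n\Delta_{d_n},\Delta_w)=0$. The triangle (4) finishes the proof. ∎

**Proposition 3.2.** *Naturally in $X\in D_{Z_n}$, we have $\operatorname{Hom}(F_n,X)\cong\operatorname{Hom}(\mathbf 1,\iota^LX)$. Naturally in $X\in D$ and $Y\in D_I$, we have*
$$\operatorname{Hom}(YF,X)\cong\operatorname{Hom}(Y,\iota^LX)\cong\operatorname{Hom}(FY,X).$$

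*Proof.* Consider the natural maps
$$\operatorname{Hom}(YF_n,X)\longrightarrow\operatorname{Hom}(YF_n,\iota^LX)\longleftarrow\operatorname{Hom}(Y,\iota^LX).$$
The right map is bijective, because the cone of $Y\epsilon_n$ lies in $\ker\iota^L$. If $Y=\mathbf 1$ and $X\in D_{Z_n}$, the left map is bijective by Lemmas 2.2 and 3.1. This proves the first assertion.

For the second, it suffices to show that $\varinjlim_n\operatorname{Hom}(YF_n,N)=0$ for all $N\in\ker\iota^L$. For $Y=\mathbf 1$ this is Lemma 3.1. For $Y=\Delta_u$ with $u\in W_I$, it follows because $\Delta_u^{-1}N\in\ker\iota^L$. Filtered colimits are exact, so the objects $Y$ with this property are closed under shifts and cones. They therefore exhaust $D_I$. The proof for $FY$ is the same. ∎

In particular, $F$ corepresents $\operatorname{Hom}(\mathbf 1,\iota^L-)$, so it does not depend on the enumeration. Yoneda's lemma gives $YF\cong FY$, naturally in $Y\in D_I$.

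For $J\subset I$, let $Y$ run through the terms of the tower $F_{W_I,J}$. We obtain
$$\operatorname{Hom}(F_{W_I,J}F_{W,I},X)\cong\operatorname{Hom}(F_{W_I,J},\iota_I^LX)\cong\operatorname{Hom}(\mathbf 1,\iota_J^LX).$$
This proves (c).

### 3.2 Part (a)

For $X\in D$, the map $\epsilon_n$ and the counit give natural maps
$$\iota^RX\longleftarrow\iota^L(F_n\,\iota^RX)\longrightarrow\iota^L(F_nX). \tag{5}$$
They are compatible with the transition maps. The left map is an isomorphism by Lemmas 2.2 and 3.1.

Let $X\in D_{Z_n^{-1}}$. The cone of $\iota^RX\to X$ lies in $\langle\nabla_{w^{-1}}:w\in Z_n\setminus W_I\rangle$. For such $w$ and any $Y\in D_I$, Lemma 2.1(1) gives $Y\Delta_w\in\Delta(Z_n\setminus W_I)$. So Lemma 3.1 gives
$$\operatorname{Hom}^\bullet\big(\iota^L(F_n\nabla_{w^{-1}}),Y\big)=\operatorname{Hom}^\bullet(F_n,Y\Delta_w)=0 .$$
Thus $\iota^L(F_n\nabla_{w^{-1}})=0$, and the right map of (5) is an isomorphism. Letting $n$ grow gives $\iota^R\cong\iota^L(F-)$.

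The properties (H1)–(H4) are preserved when we reverse the monoidal product and replace $w$ by $w^{-1}$. This yields a pro-object $F'$ with $\iota^R\cong\iota^L(-F')$. It also corepresents $\operatorname{Hom}(\mathbf 1,\iota^L-)$, so $F'\cong F$. This proves (a).

*Remark.* The zigzag (5) is defined in any stable monoidal $\infty$-categorical enhancement of $D$, and invertibility can be checked in the homotopy category. So the isomorphism $\iota^RX\cong\iota^L(F_nX)$ also holds at the $\infty$-categorical level used in [HL].

### 3.3 Part (b)

Put $d=d_n$ and $T(X)=\iota^L(X\Delta_{d^{-1}})$. For $w\in Z_{n-1}$ and $u\in W_I$,
$$\operatorname{Hom}^\bullet(T(\Delta_w),\nabla_u)=\operatorname{Hom}^\bullet(\Delta_w,\nabla_u\nabla_d)=\operatorname{Hom}^\bullet(\Delta_w,\nabla_{ud})=0 .$$
So $T$ kills $D_{Z_{n-1}}$, and in particular it kills $F_{n-1}$.

Every element shorter than $d$ lies in $Z_{n-1}$. By Lemma 2.1(3), therefore, $T(\Delta_d)\cong T(\nabla_d)$. That is,
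$$\iota^L(\Delta_d\Delta_{d^{-1}})\cong\mathbf 1. \tag{6}$$
Applying $T$ to (4) and using (a), we obtain
$$E_n\cong E_n\,T(\Delta_d)\cong T(E_n\Delta_d)\cong T(F_n)\cong\iota^R(\Delta_{d^{-1}}).$$
This proves (b).

### 3.4 Part (d)

A proper standard parabolic subgroup of an infinite irreducible Coxeter group has infinite index [De, Proposition 4.2]. So if $[W:W_I]<\infty$, then $W=W_1\times W_2$ as a Coxeter system, with $W_1$ finite and $W_2\subset W_I$.

Let $w_0$ and $u_0$ be the longest elements of $W_1$ and $W_1\cap W_I$. Then $d=u_0w_0$, and $w_0=u_0d=d^{-1}u_0$ with lengths adding. Put $Q=\Delta_d\Delta_{d^{-1}}$, so that
$$\Delta_{w_0}^2\cong\Delta_{u_0}\,Q\,\Delta_{u_0}. \tag{7}$$

Let $w\notin W_I$ and write $w=w_1w_2$ with $w_i\in W_i$. Then $w_1\neq e$. Since $\Delta_{w_0}\cong\Delta_{w_1}\Delta_{w_1^{-1}w_0}$, we have $\Delta_{w_0}^{-1}\Delta_{w_1}\cong\nabla_{w_0w_1}$. Hence
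$$\operatorname{Hom}^\bullet(\Delta_{w_0}^2,\Delta_w)=\operatorname{Hom}^\bullet(\Delta_{w_0},\nabla_{w_0w_1}\Delta_{w_2})=0 .$$
The vanishing holds because $\nabla_{w_0w_1}\Delta_{w_2}\in\nabla(w_0w_1W_2)$ and $w_0\notin w_0w_1W_2$.

The category $\ker\iota^L$ is stable under multiplication by $\Delta_{u_0}$ on both sides. So (7) gives $\operatorname{Hom}^\bullet(Q,\ker\iota^L)=0$. Together with (6), this yields
$$\operatorname{Hom}(Q,X)\cong\operatorname{Hom}(Q,\iota^LX)\cong\operatorname{Hom}(\mathbf 1,\iota^LX).$$
Thus $Q\cong F$. By (c), $Q$ commutes with $\Delta_{u_0}$, so (7) gives $F\cong\Delta_{u_0}^{-2}\Delta_{w_0}^2$. This proves (d).

### 3.5 Part (e)

**Full faithfulness.** We must show that $\operatorname{Hom}(X,Y)\to\operatorname{Hom}(FX,FY)$ is bijective. Replacing $Y$ by $YX^\vee$, we may assume $X=\mathbf 1$.

Taking limits in Proposition 3.2 shows that $\operatorname{Hom}(F,-)\cong\operatorname{Hom}(\mathbf 1,\iota^L-)$ on $\operatorname{Pro}(D)$. Hence $\operatorname{Hom}(F,-)$ inverts every map that $\iota^L$ inverts. By (5), it inverts $F\iota^RY\to FY$. Since $\operatorname{Hom}(\mathbf 1,-)$ inverts $\iota^RY\to Y$, we may assume $Y\in D_I$.

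In that case $\operatorname{Hom}(F,-)$ also inverts $\epsilon Y:FY\to Y$. The composite
$$\operatorname{Hom}(\mathbf 1,Y)\to\operatorname{Hom}(F,FY)\xrightarrow{\ \sim\ }\operatorname{Hom}(F,Y)$$
is $f\mapsto f\circ\epsilon$, which is bijective by Lemma 3.1.

**The obstruction.** We first show that
$$\operatorname{Hom}^\bullet(\mathbf 1,\Delta_w)\ne0\quad\text{for all }w. \tag{8}$$
Choose a reduced expression $w=s_1\cdots s_l$. The complex $\Delta_{s_1}\cdots\Delta_{s_l}$ ends with $\bigoplus_iB_{s_i}(l-1)\to\mathbf 1(l)$. The inclusion of the last term is a chain map. It is not null-homotopic, since $\operatorname{Hom}_{\mathcal A}(\mathbf 1(1),B_s)=0$.

Suppose that $\iota^R\cong\iota^L\Phi$ and that $\Phi$ has a right adjoint $\Psi$. Then
$$\operatorname{Hom}(\iota^RX,\mathbf 1)\cong\operatorname{Hom}(X,\Psi\mathbf 1).$$
The object $\Psi\mathbf 1$ lies in $D_Z$ for some finite ideal $Z$. If $[W:W_I]=\infty$, some coset $W_Id$, with $d$ minimal, is disjoint from $Z$. By (H2), for every $u\in W_I$,
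$$0=\operatorname{Hom}^\bullet(\Delta_{ud},\Psi\mathbf 1)\cong\operatorname{Hom}^\bullet(\Delta_u\,\iota^R\Delta_d,\mathbf 1)\cong\operatorname{Hom}^\bullet(\iota^R\Delta_d,\nabla_{u^{-1}}).$$
The objects $\nabla_{u^{-1}}$ generate $D_I$, so $\iota^R\Delta_d=0$. This contradicts (8) and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

The following lemma is an elementary case of Grothendieck duality.

**Lemma 4.1.** *Let $M$ be a graded $R\otimes_kR$-module that is graded free of finite rank over each factor. There is a degree-preserving isomorphism $M^{*l}\cong M^{*r}$, natural in $M$.*

*Proof.* Choose a basis of $\mathfrak h^*$, of size $m$, and write $R^e=R\otimes_kR=k[x_1,\dots,x_m,y_1,\dots,y_m]$. Regard $M$ as a free $k[x]$-module, on which the $y_i$ act by commuting operators $A_i$. Then $M[y]=M\otimes_kk[y]$ is a free $R^e$-module.

The operators $y_i-A_i$ form a regular sequence on $M[y]$, since each is monic in its own variable. The quotient is $M$. So their Koszul complex is a graded free $R^e$-resolution of $M$, functorial in $M$.

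Up to shifts, its $R^e$-dual is the Koszul complex of the operators $y_i-A_i^*$ on $M^{*l}[y]$. Taking the top cohomology gives a natural isomorphism
$$\operatorname{Ext}^m_{R^e}(M,R^e)\cong M^{*l}(2m).$$
Exchanging $x$ and $y$ identifies the same Ext module with $M^{*r}(2m)$. ∎

Now take $I=\varnothing$. Then $D_\varnothing$ is the homotopy category of bounded complexes of graded free $R$-modules of finite rank.

For $C\in D$, the unit induces a quasi-isomorphism $\underline{\operatorname{Hom}}(\iota^LC,\mathbf 1)\to\underline{\operatorname{Hom}}(C,\mathbf 1)$. By (H6), both sides are bounded complexes of graded free $R$-modules, so this map is a homotopy equivalence. The left and right $R$-actions on these complexes agree, and we write $(-)^*$ for the dual.

By biduality for free modules, $\underline{\operatorname{Hom}}(\iota^LC,\mathbf 1)^*\simeq\underline{\operatorname{Hom}}(\mathbf 1,\iota^LC)$. Proposition 3.2 therefore gives, naturally in $C$,
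$$\operatorname{Hom}(F_W,C)\cong H^0\big(\underline{\operatorname{Hom}}(C,\mathbf 1)^*\big)_0 . \tag{9}$$

By (H5) there are natural isomorphisms of complexes
$$\underline{\operatorname{Hom}}(YX^\vee,\mathbf 1)\cong\underline{\operatorname{Hom}}(Y,X)\cong\underline{\operatorname{Hom}}(X^\vee Y,\mathbf 1).$$
The first uses only tensoring on the right, so it is linear for the left $R$-action. The second is linear for the right action. Applying (9), we get
$$\operatorname{Hom}(F_WX,Y)\cong\operatorname{Hom}(F_W,YX^\vee)\cong H^0\big(\underline{\operatorname{Hom}}(Y,X)^{*l}\big)_0,$$
$$\operatorname{Hom}(XF_W,Y)\cong\operatorname{Hom}(F_W,X^\vee Y)\cong H^0\big(\underline{\operatorname{Hom}}(Y,X)^{*r}\big)_0 .$$

By (H6), Lemma 4.1 applies to each term of $\underline{\operatorname{Hom}}(Y,X)$. The differentials are bimodule maps, and so are the maps induced by chain maps in $X$ and $Y$. So the two right-hand sides are isomorphic, naturally in $X$ and $Y$. Yoneda's lemma gives $F_WX\cong XF_W$, naturally in $X$.

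If $W$ is finite, then $F_W\cong\mathrm{FT}_W$ by Theorem A(d), and this is Sandvik's conjecture. ∎

## 5. Proof of Theorem C

Let $G\supset B\supset T$ be a complex Kac–Moody group as in [K], and let $k$ be a field. In this section $D$ denotes the $B$-equivariant constructible derived category of $G/B$, with objects supported on finitely many Schubert cells. The product is convolution, and $(1)$ is the identity functor.

Let $\Delta_w$ and $\nabla_w$ be the $!$- and $*$-extensions of $\underline k[\ell(w)]$ from $BwB/B$. Property (H1) is the standard convolution calculation; see [BBM, §2] and, for Kac–Moody groups, [BY]. Properties (H2)–(H4) follow from recollement, since equivariant local systems on Schubert cells are constant. Hence parts (a)–(d) of Theorem A hold. The functor $\iota^L$ is $*$-restriction to $P/B$.

Choose a cocharacter $\gamma$ of $T$ with $\langle\alpha_s,\gamma\rangle=0$ for $s\in I$ and $\langle\alpha_s,\gamma\rangle>0$ for $s\notin I$. Define
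$$\Omega=\{x\in G/B:\ \lim_{t\to\infty}\gamma(t)x=eB\}.$$
For reductive $G$, this is the orbit of $eB$ under the unipotent radical opposite to $P$.

Fix a finite nonempty ideal $Z$ and a regular dominant weight $\rho$. By [K, Chapter VII], the projective variety $\mathcal X_Z$ embeds $B$-equivariantly in $\mathbb P(E)$. Here $E$ is a finite-dimensional $B$-submodule of an integrable module of highest weight $\rho$, and $wB$ maps to the weight line $w\rho$.

Let $\bar B$ be a finite-dimensional quotient of $B$ by a pro-unipotent normal subgroup acting trivially on $E$. Then $D_Z=D^b_{\bar B}(\mathcal X_Z)$. Write $\bar B=H\ltimes\bar U_P$, where $H$ is the centralizer of $\gamma$ and $\bar U_P$ is the unipotent subgroup with positive $\gamma$-weights.

Decompose $E=E_0\oplus E_-$, where $E_0$ is the highest $\gamma$-weight space and $E_-$ is the sum of the others. The subspace $E_0$ is $B$-stable. For $w\in Z$, it contains the line $w\rho$ exactly when $w\in W_I$. Hence
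$$V_0:=\mathcal X_Z\cap\mathbb P(E_0)=\mathcal X_Z\cap P/B .$$

Put $V=\mathcal X_Z\setminus\mathbb P(E_-)$, an $H$-stable open subset of $\mathcal X_Z$. On $V$, the limit $\lim_{t\to\infty}\gamma(t)x$ is given by linear projection to $\mathbb P(E_0)$. This defines an $H$-equivariant retraction $\pi:V\to V_0$ with
$$\pi^{-1}(eB)=\Omega_Z:=\Omega\cap\mathcal X_Z .$$

We use the contraction lemma [Sp], [Br]. It says that if $\mathbb C^\times$ contracts $V$ onto $V_0$ by $\pi$ in this way, then $\pi_*A\to A|_{V_0}$ is an isomorphism for every $\mathbb C^\times$-equivariant constructible complex $A$ on $V$.

Let $j:\Omega_Z\to\mathcal X_Z$ be the inclusion. The forgetful functor $D^b_{\bar B}(\mathcal X_Z)\to D^b_H(\mathcal X_Z)$ has a left adjoint [BL, §3.7]. It sends $j_!\underline k$ to
$$K_Z=a_!\underline k[2\dim\bar U_P],\qquad a:\bar B\times^H\Omega_Z=\bar U_P\times\Omega_Z\to\mathcal X_Z .$$

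The unit $\mathbf 1$ is the skyscraper sheaf at $eB\in V_0$. So $\pi^*\mathbf 1$ is the constant sheaf on the closed subset $\Omega_Z\subset V$. For $A\in D_Z$ we obtain natural isomorphisms
$$
\begin{aligned}
\operatorname{Hom}_{\bar B}(K_Z,A)
&\cong\operatorname{Hom}_H(j_!\underline k,A)
\cong\operatorname{Hom}_H(\pi^*\mathbf 1,A|_V)\\
&\cong\operatorname{Hom}_H(\mathbf 1,\pi_*(A|_V))
\cong\operatorname{Hom}_H(\mathbf 1,A|_{V_0})
\cong\operatorname{Hom}_{\bar B}(\mathbf 1,\iota^LA).
\end{aligned}
$$
The last step holds because $\bar B/H$ is an affine space, so the forgetful functor is fully faithful.

If $Z\subset Z_n$, Proposition 3.2 shows that $F_n|_{\mathcal X_Z}$ corepresents the same functor on $D_Z$. Hence $F_n|_{\mathcal X_Z}\cong K_Z$. ∎

## 6. Proof of Theorem D

We return to bimodules, with $k$ a field of characteristic $0$ and $\mathfrak h$ reflection faithful. Throughout, $J$ and $K$ are subsets of $I$ generating finite groups.

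Singular Soergel $(R^J,R^K)$-bimodules are the direct summands of restrictions of Soergel bimodules [W]. Let $p_J$ denote $R$ as an $(R,R^J)$-bimodule, and put $\mathbf 1_J=R^J$. We use three standard facts [W]:

* $r_J$ and $p_J$ are dual to each other on both sides, up to grading shifts;
* $p_Jr_J=R\otimes_{R^J}R$ is a Soergel bimodule for $W_J$;
* $r_Jp_J\cong\bigoplus_{w\in W_J}\mathbf 1_J(-2\ell(w))$.

It follows that the categories $D^{J,K}$ are closed under products, and that every object $X$ has duals $X^\vee$ and ${}^\vee X$. These satisfy
$$\operatorname{Hom}(AX,C)\cong\operatorname{Hom}(A,CX^\vee),\qquad\operatorname{Hom}(XA,C)\cong\operatorname{Hom}(A,{}^\vee X\,C).$$
Products and duals preserve the subcategories $D_I^{J,K}$.

All these categories are idempotent complete, being bounded homotopy categories of idempotent complete additive categories. Their Hom spaces are finite-dimensional, so they are Krull–Schmidt.

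**Adjoints.** Suppose that $\iota^L$ is defined on $X$, and let $A,C,Y$ lie in the appropriate categories $D_I^{\bullet,\bullet}$. Then
$$\operatorname{Hom}(AXC,Y)\cong\operatorname{Hom}(X,{}^\vee A\,Y\,C^\vee)\cong\operatorname{Hom}(\iota^LX,{}^\vee A\,Y\,C^\vee)\cong\operatorname{Hom}(A\,\iota^L(X)\,C,Y).$$
So $\iota^L$ is defined on $AXC$, and
$$\iota^L(AXC)\cong A\,\iota^L(X)\,C. \tag{10}$$

Every $X\in D^{J,K}$ is a summand of $r_J(p_JXr_K)p_K$, and $p_JXr_K\in D$. By (10) and idempotent completeness, $\iota^L$ is defined everywhere. The same argument applies to $\iota^R$. Since $(-)^\vee$ is an anti-equivalence preserving the parabolic subcategories, we have $\iota^L(X^\vee)\cong(\iota^RX)^\vee$.

**The twist.** By Proposition 3.2 and (10), for $X\in D^{J,J}$,
$$\operatorname{Hom}(r_JFp_J,X)\cong\operatorname{Hom}\big(\mathbf 1,{}^\vee r_J\,\iota^L(X)\,p_J^\vee\big)\cong\operatorname{Hom}(r_Jp_J,\iota^LX).$$
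The functor $\operatorname{Hom}(\mathbf 1_J,\iota^L-)$ is a direct summand of this one. Idempotents split in pro-categories, so it is corepresented by a summand $F^J$ of $r_JFp_J$. Note that $F^\varnothing=F$.

**Duality and commutation.** For $X\in D^{J,K}$ and $Y\in D_I^{J,K}$,
$$\operatorname{Hom}(\iota^L(F^JX),Y)\cong\operatorname{Hom}(F^J,YX^\vee)\cong\operatorname{Hom}\big(\mathbf 1_J,Y(\iota^RX)^\vee\big)\cong\operatorname{Hom}(\iota^RX,Y).$$
Hence $\iota^L(F^JX)\cong\iota^RX$. Using ${}^\vee X$ instead gives $\iota^L(XF^K)\cong\iota^RX$. Similarly,
$$\operatorname{Hom}(F^JY,X)\cong\operatorname{Hom}\big(\mathbf 1_J,\iota^L(X)Y^\vee\big)\cong\operatorname{Hom}(Y,\iota^LX)\cong\operatorname{Hom}(YF^K,X).$$
So $F^JY\cong YF^K$. In particular,
$$F^Jr_J\cong r_JF,\qquad p_JF^J\cong Fp_J. \tag{11}$$

**Finite index.** In this case $F\cong\Delta_d\Delta_{d^{-1}}$ is bounded, so the summand $F^J$ of $r_JFp_J$ is bounded too.

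We claim that $Cr_J\cong C'r_J$ implies $C\cong C'$, for $C,C'\in D^{J,J}$. No nonzero object $C$ is isomorphic to a nontrivial grading shift of itself, since $\operatorname{Hom}(C,C(m))=0$ for $m\ll0$. By the Krull–Schmidt property, the split Grothendieck group is therefore a free $\mathbb Z[v^{\pm1}]$-module, and an object is determined by its class. Multiplication by $r_Jp_J$ acts on this module by a nonzero Laurent polynomial. This proves the claim.

The claim and (11) give the uniqueness assertion. Dualizing the second isomorphism in (11) gives $(F^J)^\vee r_J\cong r_JF^{-1}$. Hence
$$F^J(F^J)^\vee r_J\cong r_J\cong(F^J)^\vee F^Jr_J .$$
By the claim, $(F^J)^\vee$ is inverse to $F^J$. ∎

### Colored Hochschild homology

Let $W=S_N$ act on $\mathfrak h=k^N$, let $W_I=S_{a_1}\times\dots\times S_{a_m}$, and take $J=K=I$. Then $\Delta_d\Delta_{d^{-1}}$ is the Rouquier complex of the $(a_1,\dots,a_m)$-cable of the full twist on $m$ strands.

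The fork-slide relation [HRW, Proposition 2.27] says that Rickard complexes of colored braids commute with merging strands. By the uniqueness in Theorem D, $F^I$ is therefore the Rickard complex of the $(a_1,\dots,a_m)$-colored full twist, up to the choice of overall normalization.

**Corollary 6.1.** *For every $X\in D^{I,I}$ there is a natural homotopy equivalence of complexes of $R^I$-modules*
$$\mathrm{HH}^0(R^I,X)\simeq\mathrm{HH}_0(R^I,F^IX),$$
*where Hochschild (co)homology is applied termwise.*

Since $\mathrm{HH}_0\cong\mathrm{HH}^N$ up to a grading shift, the colored full twist relates the bottom and top Hochschild degrees. The case $a_1=\dots=a_m=1$ is due to [GHMN].

*Proof.* The category $D_I^{I,I}$ is the bounded homotopy category of graded free $R^I$-modules of finite rank. The functors $\mathrm{HH}_0$ and $\mathrm{HH}^0$ are left and right adjoint to the inclusion of $R^I$-modules into $R^I$-bimodules. So they induce $\iota^L$ and $\iota^R$, provided they send singular Soergel bimodules to free modules of finite rank.

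It suffices to check this on $r_IMp_I$, where $M$ is a Soergel bimodule. We have
$$\mathrm{HH}_0(R^I,r_IMp_I)\cong\mathrm{HH}_0(R,Mp_Ir_I),$$
$$\mathrm{HH}^0(R^I,r_IMp_I)\cong\bigoplus_n\operatorname{Hom}(p_Ir_I,M(n)).$$
Hochschild homology of type $A$ Soergel bimodules is free of finite rank over $R$ [GHMN, §3]. The second module is free of finite rank over $R$ by (H6). Both are therefore free of finite rank over $R^I$, and Theorem D applies. ∎
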